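\documentclass[reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{result}[proposition]{Result}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of visibility for Goldilocks domains]{A short proof of visibility for Goldilocks domains,\\ and Wolff--Denjoy theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


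\begin{abstract}
Bharali and Zimmer proved that the Kobayashi almost-geodesics of a Goldilocks domain satisfy a visibility condition. We obtain this theorem by integrating one pointwise inequality. The outcome is an explicit bound for the Euclidean length of an almost-geodesic in terms of its greatest distance from the boundary, and no limit of curves is taken. We then deduce both of their Wolff--Denjoy theorems from a single short argument, which does not distinguish between bounded and unbounded orbits. It shows that, with no assumption of tautness or completeness, a $1$-Lipschitz self-map of a Goldilocks domain either has a relatively compact orbit or has iterates converging to one boundary point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\Cb^d$ be a bounded domain. We write $K_\Omega$ for its Kobayashi distance, $k_\Omega$ for its Kobayashi--Royden metric, and $\delta_\Omega(x)$ for the Euclidean distance from $x$ to $\partial\Omega$. For $r>0$ put
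\[
M_\Omega(r):=\sup\left\{1/k_\Omega(x;v) : \delta_\Omega(x)\leq r,\ \norm{v}=1\right\}.
\]
This function is bounded and non-decreasing. Bharali and Zimmer \cite{BZ17} singled out the following class of domains, which includes the smoothly bounded pseudoconvex domains of finite type.

\begin{definition}\label{def:gold}
The bounded domain $\Omega$ is a \emph{Goldilocks domain} if
\begin{enumerate}
\item $\displaystyle\int_0^1 M_\Omega(r)\,\frac{dr}{r}<\infty$, and
\item there are $o\in\Omega$ and $C,\alpha>0$ with $K_\Omega(o,x)\leq C+\alpha\log\big(1/\delta_\Omega(x)\big)$ for every $x\in\Omega$.
\end{enumerate}
\end{definition}

The central result of \cite{BZ17} is a visibility theorem for these domains, and the most intricate of its applications there is a Wolff--Denjoy theorem. The purpose of this paper is to give short proofs of both. No result of \cite{BZ17} is assumed. Apart from the Schwarz lemma, we use only Royden's theorem on $k_\Omega$ and, in one place, the Hopf--Rinow theorem.

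\subsection{Visibility}
Since $(\Omega,K_\Omega)$ need not be a geodesic space, the visibility condition of Eberlein and O'Neill \cite{EO73} is formulated in \cite{BZ17} for the following curves.

\begin{definition}\label{def:ag}
Let $\lambda\geq1$ and $\kappa\geq0$. A \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous curve $\sigma:[a,b]\to\Omega$ such that $k_\Omega(\sigma(t);\sigma'(t))\leq\lambda$ almost everywhere and
\[
\lambda^{-1}\abs{t-s}-\kappa\leq K_\Omega(\sigma(s),\sigma(t))\leq\lambda\abs{t-s}+\kappa
\qquad(s,t\in[a,b]).
\]
\end{definition}

The second assertion below is \cite[Theorem~1.4]{BZ17}. The first is the inequality from which we read it off.

\begin{theorem}\label{thm:visible} (see Section~\ref{sec:visible})
Let $\Omega\subset\Cb^d$ be a Goldilocks domain, and let $\lambda\geq1$, $\kappa\geq0$.
\begin{enumerate}
\item If $\sigma:[a,b]\to\Omega$ is a $(\lambda,\kappa)$-almost-geodesic and $D:=\max\delta_\Omega\circ\sigma$, then
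\[
\int_a^b\norm{\sigma'(t)}dt\leq 6\alpha\lambda^2\int_0^{AD^{1/3}}M_\Omega(r)\,\frac{dr}{r},
\qquad\text{where } A:=e^{(2C+\kappa)/(3\alpha)}.
\]
\item Let $V_\xi,V_\eta$ be neighborhoods in $\overline\Omega$ of points $\xi,\eta\in\partial\Omega$, with disjoint closures. Then some compact subset of $\Omega$ meets every $(\lambda,\kappa)$-almost-geodesic that starts in $V_\xi$ and ends in $V_\eta$.
\end{enumerate}
\end{theorem}

The proof in \cite{BZ17} is by contradiction. It takes a sequence of almost-geodesics approaching the boundary, proves a uniform Lipschitz bound, extracts a limit curve by the Arzel\`a--Ascoli theorem, and shows by two separate arguments that this curve is constant and that it is not. Later visibility criteria \cite{BM21, CMS24, Mas24} follow the same scheme. We keep one idea from it: $\delta_\Omega$ decays exponentially along the curve, starting from the point where it is largest. (A related estimate underlies Karlsson's lemma on the Floyd length of geodesics \cite{Kar03}.) Our observation is that multiplying this estimate by the trivial bound $\delta_\Omega\leq D$ gives a majorant for the Euclidean speed whose integral is \emph{already small}. The limit curve and both arguments about it then become unnecessary.

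Bounds for Euclidean length in terms of $D$ have been proved before under stronger hypotheses. Liu, Wang and Zhou \cite{LWZ20} treat $m$-convex domains with Dini-smooth boundary. The closest result is that of Nikolov and \"Okten \cite{NO22}, who assume $\kappa=0$, a Dini-smooth boundary, and a strengthening of Condition~1. They cut the curve into pieces according to the size of $\delta_\Omega$ and estimate each piece. Remark~\ref{rem:sharper} compares the bounds.

\subsection{Wolff--Denjoy theorems}
Two such theorems are proved in \cite{BZ17}. Theorem~1.10 there concerns holomorphic self-maps of taut Goldilocks domains, and Theorem~1.11 concerns $1$-Lipschitz self-maps of complete ones. The next statement contains both, since holomorphic maps are $1$-Lipschitz.

\begin{theorem}\label{thm:WD} (see Section~\ref{sec:WD})
Let $\Omega\subset\Cb^d$ be a Goldilocks domain and let $f:\Omega\to\Omega$ be $1$-Lipschitz for $K_\Omega$. Then exactly one of the following holds:
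\begin{enumerate}
\item some orbit $\{f^n(x):n\geq0\}$ is relatively compact in $\Omega$;
\item the iterates $f^n$ converge to a point $\xi\in\partial\Omega$, uniformly on compact sets.
\end{enumerate}
In the first case \emph{every} orbit is relatively compact, provided that $(\Omega,K_\Omega)$ is Cauchy complete, or that $\Omega$ is taut and $f$ is holomorphic.
\end{theorem}

For taut domains, the proof in \cite{BZ17} starts from a dichotomy of Abate \cite{Aba89} and then treats three cases, according to the behavior of $K_\Omega(o,f^n(o))$ along various subsequences. The first case uses an argument of Karlsson \cite{Kar01}, and the last minimizes an auxiliary function of two variables over a compact set. This method was carried over to more general domains in \cite{BM21, CMS24}, and the division into cases is still present in recent work \cite[Section~6.2]{Gan26}. From the last case we borrow the idea of playing an approximate minimum against the fixed cost of reaching a compact set. We minimize a simpler quantity, the distance from that set to a tail of the orbit, and this handles all the cases together.

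We do not revisit the two boundary-extension theorems of \cite{BZ17}. The one for quasi-isometries uses the Goldilocks conditions only through visibility, and the one for proper maps does not use visibility.

\subsection{Notation}
\begin{enumerate}
\item $\norm{\cdot}$ and $\diam$ are the Euclidean norm and diameter, and $\Delta$ is the unit disk.
\item For $X,Y\subset\Omega$, $K_\Omega(X,Y):=\inf\{K_\Omega(x,y):x\in X,\ y\in Y\}$.
\item A \emph{curve} is an absolutely continuous map from a compact interval into $\Omega$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kobayashi metric}
Let $\Omega$ be a bounded domain. Comparing $\Omega$ with the balls about $x$ of radii $\delta_\Omega(x)$ and $\diam\Omega$ gives
\begin{equation}\label{eq:schwarz}
\frac{\norm{v}}{\diam\Omega}\leq k_\Omega(x;v)\leq\frac{\norm{v}}{\delta_\Omega(x)},
\qquad
K_\Omega(x,y)\geq\frac{\norm{x-y}}{\diam\Omega},
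\end{equation}
and shows that $K_\Omega$ induces the Euclidean topology. By the definition of $M_\Omega$,
\begin{equation}\label{eq:speed}
\norm{v}\leq M_\Omega(\delta_\Omega(x))\,k_\Omega(x;v)\qquad(x\in\Omega,\ v\in\Cb^d).
\end{equation}
The Kobayashi length of a curve $\sigma:[a,b]\to\Omega$ is $\ell_\Omega(\sigma):=\int_a^bk_\Omega(\sigma(t);\sigma'(t))\,dt$. It is well defined and finite, by \eqref{eq:schwarz} and the first part of the following theorem.

\begin{result}[Royden \cite{Roy71}]\label{res:royden}
The function $k_\Omega$ is upper semicontinuous, and $K_\Omega(x,y)$ is the infimum of $\ell_\Omega(\sigma)$ over the piecewise $C^1$ curves $\sigma$ from $x$ to $y$.
\end{result}

In particular $(\Omega,K_\Omega)$ is a locally compact length space, so the Hopf--Rinow theorem takes the following form.

\begin{result}[{\cite[Proposition~I.3.7]{BH99}}]\label{res:HR}
If $(\Omega,K_\Omega)$ is Cauchy complete, then every $K_\Omega$-bounded set is relatively compact in $\Omega$.
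\end{result}

\subsection{Chord-arc curves}
We use a condition that does not depend on the parametrization, so that we never have to construct almost-geodesics. It appears, under the name $(\lambda,\kappa)$-geodesic, in \cite{NOT22}.

\begin{definition}
Let $\lambda\geq1$ and $\kappa\geq0$. A curve $\sigma$ is \emph{$(\lambda,\kappa)$-chord-arc} if
\[
\ell_\Omega(\sigma|_{[s,t]})\leq\lambda K_\Omega(\sigma(s),\sigma(t))+\kappa\qquad\text{whenever } s\leq t.
\]
\end{definition}

\begin{observation}\label{obs:ca} \
\begin{enumerate}
\item A $(\lambda,\kappa)$-almost-geodesic is $(\lambda^2,\lambda^2\kappa)$-chord-arc.
\item A piecewise $C^1$ curve $\sigma:[a,b]\to\Omega$ with $\ell_\Omega(\sigma)\leq K_\Omega(\sigma(a),\sigma(b))+\kappa$ is $(1,\kappa)$-chord-arc.
\end{enumerate}
\end{observation}

\begin{proof}
In (1) we have $\ell_\Omega(\sigma|_{[s,t]})\leq\lambda(t-s)\leq\lambda^2\big(K_\Omega(\sigma(s),\sigma(t))+\kappa\big)$. In (2),
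\[
\ell_\Omega(\sigma|_{[s,t]})\leq\ell_\Omega(\sigma)-K_\Omega(\sigma(a),\sigma(s))-K_\Omega(\sigma(t),\sigma(b))
\leq K_\Omega(\sigma(s),\sigma(t))+\kappa
\]
by Result~\ref{res:royden} and the triangle inequality.
\end{proof}

\section{The visibility condition}\label{sec:visible}

In this section and the next, $\Omega$ is a Goldilocks domain and $o,C,\alpha$ are as in Definition~\ref{def:gold}. All of Theorem~\ref{thm:visible} comes from the following estimate.

\begin{proposition}\label{prop:length}
Let $\sigma:[a,b]\to\Omega$ be $(\lambda,\kappa)$-chord-arc. Put $D:=\max\delta_\Omega\circ\sigma$ and $A:=e^{(2C+\kappa/\lambda)/(3\alpha)}$. Then
\begin{equation}\label{eq:length}
\int_a^b\norm{\sigma'(t)}dt\leq6\alpha\lambda\int_0^{AD^{1/3}}M_\Omega(r)\,\frac{dr}{r}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\delta(t):=\delta_\Omega(\sigma(t))$, choose $t_0$ with $\delta(t_0)=D$, and let
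\[
u(t):=\int_{t_0}^tk_\Omega(\sigma(s);\sigma'(s))\,ds
\]
be the signed Kobayashi length from $t_0$. The triangle inequality through $o$ and Condition~2 give
\[
\abs{u(t)}\leq\lambda K_\Omega(\sigma(t_0),\sigma(t))+\kappa\leq2\lambda C+\kappa+\alpha\lambda\log\frac{1}{D\,\delta(t)}.
\]
Exponentiating, and using $\delta(t)\leq D$, we get
\begin{equation}\label{eq:key}
\delta(t)^3\leq D\cdot D\,\delta(t)\leq DA^3e^{-\abs{u(t)}/(\alpha\lambda)}.
\end{equation}
By \eqref{eq:speed}, $\norm{\sigma'(t)}\leq M_\Omega(\delta(t))\,u'(t)$ almost everywhere. Since $M_\Omega$ is non-decreasing, and $u$ is non-decreasing and absolutely continuous,
\begin{align*}
\int_a^b\norm{\sigma'(t)}dt
&\leq\int_a^bM_\Omega\big(AD^{1/3}e^{-\abs{u(t)}/(3\alpha\lambda)}\big)\,u'(t)\,dt\\
&\leq2\int_0^\infty M_\Omega\big(AD^{1/3}e^{-s/(3\alpha\lambda)}\big)\,ds
=6\alpha\lambda\int_0^{AD^{1/3}}M_\Omega(r)\,\frac{dr}{r}.\qedhere
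\end{align*}
\end{proof}

\begin{corollary}\label{cor:uniform}
For all $\epsilon>0$, $\lambda\geq1$ and $\kappa\geq0$, some compact set $E\subset\Omega$ meets every $(\lambda,\kappa)$-chord-arc curve whose endpoints are at Euclidean distance at least $\epsilon$.
\end{corollary}

\begin{proof}
By Condition~1 there is $r_0>0$ such that the right side of \eqref{eq:length} is less than $\epsilon$ whenever $D<r_0$. Take $E:=\{x\in\Omega:\delta_\Omega(x)\geq r_0\}$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:visible}]
By Observation~\ref{obs:ca}(1), part~(1) is Proposition~\ref{prop:length} with $(\lambda^2,\lambda^2\kappa)$ in place of $(\lambda,\kappa)$. Part~(2) is Corollary~\ref{cor:uniform} for the same pair, with $\epsilon$ the Euclidean distance between the disjoint compact sets $\overline{V_\xi}$ and $\overline{V_\eta}$.
\end{proof}

\begin{remark}\label{rem:sharper}
The exponent $1/3$ was chosen for brevity. The bound on $D\,\delta(t)$ in the proof also gives $\delta(t)\leq\min\{D,\,A^{3/2}e^{-\abs{u(t)}/(2\alpha\lambda)}\}$ and, at $t=t_0$, $D\leq A^{3/2}$. The same integration then yields
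\[
\int_a^b\norm{\sigma'(t)}dt\leq4\alpha\lambda\left(M_\Omega(D)\log\frac{A^{3/2}}{D}+\int_0^DM_\Omega(r)\,\frac{dr}{r}\right).
\]
If $M_\Omega(r)=O(r^\beta)$ with $\beta>0$, this is $O(D^\beta\log(1/D))$ as $D\to0$. That is the order obtained in \cite{NO22} for $\kappa=0$ and Dini-smooth boundaries.
\end{remark}

\section{Wolff--Denjoy theorems}\label{sec:WD}

Throughout this section $f:\Omega\to\Omega$ is $1$-Lipschitz for $K_\Omega$. The Goldilocks conditions enter only through the case $\lambda=1$ of Corollary~\ref{cor:uniform}, so the proof applies to every bounded domain with that property.

Here is the idea. Suppose the iterates leave every compact set, and let $E$ be a compact set given by visibility. Choose a point of $E$ and a point in a tail of an orbit that nearly realize the Kobayashi distance between $E$ and that tail. Iteration does not increase the distance between these two points. If their images later separated in the Euclidean sense, a short path between the images would cross $E$, and its last part would be a shortcut from $E$ to the tail. So the images stay close, and this forces the orbit to be a Cauchy sequence in $\Cb^d$.

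We use visibility in the following form.

\begin{lemma}\label{lem:cut}
For each $\epsilon>0$ there is a compact set $E\subset\Omega$ containing $o$ such that
\[
K_\Omega(x,y)\geq K_\Omega(x,E)+K_\Omega(y,E)\qquad\text{whenever }\norm{x-y}\geq\epsilon.
\]
\end{lemma}

\begin{proof}
Take $E$ from Corollary~\ref{cor:uniform} with $\lambda=\kappa=1$, and add $o$ to it. By Observation~\ref{obs:ca}(2), every piecewise $C^1$ curve from $x$ to $y$ of length less than $K_\Omega(x,y)+1$ meets $E$. Its length is therefore at least $K_\Omega(x,E)+K_\Omega(y,E)$. Now take the infimum.
\end{proof}

\subsection{Compactly divergent iterates}
The sequence $(f^n)$ is \emph{compactly divergent} if, for all compact $L,E\subset\Omega$, the set $f^n(L)$ misses $E$ for all large $n$. Suppose this holds. For a non-empty compact $E\subset\Omega$ put $c(E):=(\min_E\delta_\Omega)/(2\diam\Omega)>0$. For large $n$ we have $\delta_\Omega<\frac12\min_E\delta_\Omega$ on $f^n(L)$, so \eqref{eq:schwarz} gives
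\begin{equation}\label{eq:gap}
K_\Omega(f^n(L),E)\geq c(E)\qquad\text{for each compact $L\subset\Omega$ and all large $n$.}
\end{equation}
The next lemma is a version for $1$-Lipschitz maps of \cite[Lemma~8.3]{BZ17}.

\begin{lemma}\label{lem:shrink}
If $(f^n)$ is compactly divergent, then $\diam f^n(L)\to0$ for every compact $L\subset\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:schwarz} the maps $f^n:\Omega\to\Cb^d$ are equicontinuous, so it suffices to show that $\norm{f^n(x)-f^n(y)}\to0$ for fixed $x,y\in\Omega$. Join $x$ to $y$ by a piecewise $C^1$ curve $\gamma$, of Kobayashi length $T$. Given $\epsilon>0$, take a non-empty $E$ from Corollary~\ref{cor:uniform} with $\lambda=1$ and $\kappa=T+1$. Divide $\gamma$ by points $x=p_0,\dots,p_m=y$ into arcs of length less than $c(E)$.

As $f^n$ is $1$-Lipschitz, we can join $f^n(p_{i-1})$ to $f^n(p_i)$ by piecewise $C^1$ curves, each of length less than $c(E)$, whose total length is less than $T+1$. For large $n$ these curves miss $E$, by \eqref{eq:gap} applied to $\{p_0,\dots,p_m\}$. Their concatenation is $(1,T+1)$-chord-arc because of its length. Hence $\norm{f^n(x)-f^n(y)}<\epsilon$.
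\end{proof}

\begin{proposition}\label{prop:converge}
If $(f^n)$ is compactly divergent, then it converges to a point $\xi\in\partial\Omega$, uniformly on compact sets.
\end{proposition}

\begin{proof}
Put $x_n:=f^n(o)$. Fix $\epsilon>0$, take $E$ from Lemma~\ref{lem:cut}, and let $c:=c(E)$. By \eqref{eq:gap} and Lemma~\ref{lem:shrink}, there is $J$ such that
\[
K_\Omega(f^j(E),E)\geq c\quad\text{and}\quad\diam f^j(E)<\epsilon\qquad\text{for all } j\geq J.
\]
Given any $N$, let $X:=\{x_n:n\geq N\}$, and choose $p\in E$ and $n\geq N$ with
\[
K_\Omega(p,x_n)<c+K_\Omega(X,E).
\]
Then $\norm{f^j(p)-x_{n+j}}<\epsilon$ for every $j\geq J$. Indeed, otherwise Lemma~\ref{lem:cut} would give
\[
K_\Omega(p,x_n)\geq K_\Omega(f^j(p),x_{n+j})\geq K_\Omega(f^j(p),E)+K_\Omega(x_{n+j},E)\geq c+K_\Omega(X,E).
\]
Both $x_j$ and $f^j(p)$ lie in $f^j(E)$. We have thus found arbitrarily large $n$ such that
\[
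\norm{x_j-x_{n+j}}<2\epsilon\qquad\text{for all } j\geq J.
\]
For these $n$, and any fixed $i,j\geq J$,
\[
\norm{x_i-x_j}\leq4\epsilon+\norm{f^n(x_i)-f^n(x_j)}.
\]
The last term tends to $0$ as $n\to\infty$, by Lemma~\ref{lem:shrink}. So $\norm{x_i-x_j}\leq4\epsilon$ for all $i,j\geq J$, and $(x_n)$ is a Cauchy sequence in $\Cb^d$. Its limit $\xi$ lies in $\partial\Omega$ by compact divergence. Lemma~\ref{lem:shrink}, applied to $L\cup\{o\}$, shows that $f^n\to\xi$ uniformly on any compact set $L$.
\end{proof}

\subsection{The dichotomy}
The remaining step does not involve visibility. It is a local form of a theorem of Ca{\l}ka \cite{Cal84}, and we include the usual return-time argument.

\begin{lemma}\label{lem:calka}
If $(f^n)$ is not compactly divergent, then some orbit of $f$ is relatively compact in $\Omega$.
\end{lemma}

\begin{proof}
By hypothesis there are $y,z\in\Omega$, points $y_j\to y$, and integers $n_j\to\infty$ with $f^{n_j}(y_j)\to z$. Since $f$ is $1$-Lipschitz, $f^{n_j}(y)\to z$. Put $z_n:=f^n(y)$. Choose $r>0$ so that $U:=\{w:K_\Omega(w,z)<2r\}$ is relatively compact in $\Omega$, and let $S:=\{n:z_n\in U\}$.

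By total boundedness there is a finite set $F\subset S$ such that each $n\in S$ satisfies $K_\Omega(z_n,z_m)<r$ for some $m\in F$. For each $m\in F$ pick $l_m\geq1$ with $K_\Omega(z_{m+l_m},z)<r$. For such a pair $n,m$,
\[
K_\Omega(z_{n+l_m},z)\leq K_\Omega(z_n,z_m)+K_\Omega(z_{m+l_m},z)<2r,
\]
so $n+l_m\in S$. Hence $S$ is infinite, with gaps at most $l:=\max_{m\in F}l_m$. All but finitely many $z_n$ therefore lie in the compact set $\bigcup_{j=0}^{l}f^j(\overline U)\subset\Omega$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:WD}]
The two alternatives exclude each other, and one of them holds by Lemma~\ref{lem:calka} and Proposition~\ref{prop:converge}. Suppose now that the orbit of $y$ is relatively compact.

If $(\Omega,K_\Omega)$ is Cauchy complete, then every orbit is $K_\Omega$-bounded, because $K_\Omega(f^n(x),f^n(y))\leq K_\Omega(x,y)$. So every orbit is relatively compact by Result~\ref{res:HR}.

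Suppose instead that $f$ is holomorphic and $\Omega$ is taut. Tautness means that every sequence of holomorphic maps $\Delta\to\Omega$ has a subsequence that is compactly divergent or converges locally uniformly to a map into $\Omega$. Let $\varphi:\Delta\to\Omega$ be holomorphic, with some point of $\varphi(\Delta)$ having a relatively compact orbit. No subsequence of $(f^n\circ\varphi)$ is compactly divergent, so each subsequence has a further subsequence converging to a map into $\Omega$. Thus every point of $\varphi(\Delta)$ has a relatively compact orbit. Any point of $\Omega$ can be joined to $y$ by a finite chain of holomorphic disks, which completes the proof.
\end{proof}

\end{document}
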